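\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\en}{\mathsf{h}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nr}{\textnormal{near}}
\newcommand{\fr}{\textnormal{far}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\Nb}{N_{\textnormal{b}}}
\newcommand{\Nuu}{N_{\textnormal{u}}}
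\newcommand{\Pc}{\mathsf{P}^{\textnormal{c}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{The Capacity of Inter-cell Interference Coordination\\ in Poisson Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic geometry predicts the performance of particular inter-cell interference coordination (ICIC) schemes, but not that of the best scheme. This paper determines, up to an additive constant, the Shannon capacity per cell of a Poisson downlink with Rayleigh fading and bounded shadowing. The users know all channels. The base stations know the $K$ strongest links of each user and receive $B$ further nats of arbitrary channel feedback per user and resource block (RB). Let $R=\log\min\{P,(K+B)^{\alpha/2-1}\}$, where $P$ is the transmit power and $\alpha$ the path loss exponent, and let $N$ be the number of users in the typical cell. Without data sharing, the capacity is $\eta R+O(1)$, where $\eta=\max_M\E[\min\{N,M-1\}]/M$. With joint transmission, $\eta$ is replaced by $\min\{1,\E N\}$. The gaps are uniform in $K$, $B$ and $P$, and in the RB length up to $K+B$ symbols. We also show that the best possible coverage probability is asymptotically an explicit staircase function of the target rate. The upper bounds hold for all codes. For Poisson deployments they settle a question of Bergel, Perets and Shamai on the value of feedback in infinite networks.
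\end{abstract}

\section{Introduction}

\subsection{Motivation and Main Contributions}

In a cellular network modeled by a Poisson point process (PPP) \cite{ABG}, Zhang and Haenggi \cite{ZH} computed the coverage probability under two remedies for interference. One is inter-cell interference coordination (ICIC), in which the $K$ strongest base stations (BSs) of a user cooperate by muting. The other is intra-cell diversity (ICD), in which the user is served on $M$ resource blocks (RBs). Both consume spectrum, and the best choice of $(K,M)$ after this load is charged was left to a numerical search.

Behind that optimization lies a question that refers to no scheme. Suppose the BSs know the $K$ strongest links of every user, and each user's data stay at its serving BS. What throughput and coverage can \emph{any} code provide? A calculation of the signal-to-interference ratio (SIR) cannot answer this, since receivers may decode interference and transmitters may align it. It does not even show that the throughput stays bounded as the power grows.

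This paper answers the question. We also allow $B$ nats of arbitrary channel feedback per user and RB. All results are expressed through
\[
R=\log\min\bigl\{P,\,(K+B)^{\alpha/2-1}\bigr\}
\]
and the number $N$ of users in the typical cell.
\begin{itemize}
\item The capacity per cell of ICIC is $\eta R+O(1)$, where $\eta=\max_{M\ge2}\E[\min\{N,M-1\}]/M$ (Theorem~\ref{thm:icic}). It is attained, within the gap, by a combination of ICIC and ICD in which every BS serves up to $M-1$ users on $M$ RBs and never mutes for a neighbor. In contrast, muting gives a bounded throughput however large $K$ and $M$ are.
\item As $R\to\infty$, the largest fraction of users that can simultaneously receive the rate $xR$ tends to $\E[\min\{N,M-1\}]/\E N$ when $1/(M+1)<x<1/M$ (Theorem~\ref{thm:cov}).
\item With unlimited data sharing, the capacity per cell is $\min\{1,\E N\}R+O(1)$ (Theorem~\ref{thm:jt}).
\end{itemize}

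The main work is the converse. We construct a genie that reveals a bounded amount of information per cell and symbol. Given this information, the interference from distant BSs has nearly the entropy of Gaussian noise, whatever the code, and even though the receivers know its fading.

\subsection{Coordination, Channel Knowledge and Related Works}

The PPP analyses of coordination in \cite{ZH,HA,AH} fix a scheme and treat the remaining interference as noise. Lozano, Heath and Andrews \cite{LHA} argued that cooperation cannot remove the interference-limited regime. Their bounds rely on imperfect channel knowledge at the receivers, and they assume either Gaussian interference or inputs whose normalized law does not depend on the power. Villacr\'es and Koch \cite{VK} allowed power-dependent inputs, for noncoherent networks of non-cooperating nodes with a common input law.

Less is known when the receivers know the channel. The aligned image sets bound of Davoodi and Jafar \cite{DJ} gives the degrees of freedom of a fixed broadcast channel with imprecise transmitter knowledge. Its remainder is of order $\log\log P$ per user, so it does not give a bound independent of $P$. Bergel, Perets and Shamai \cite{BPS} showed that joint transmission in an infinite network achieves a rate growing as $(\alpha/2-1)$ times the logarithm of the feedback rate. They noted that no nontrivial upper bound was available and left the optimal scaling open.

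Our lower bounds adapt known schemes. For ICIC we use a downlink form of ergodic interference alignment \cite{NGJV}. The factor $m/(m+1)$ for cells with $m$ users each is familiar from degrees-of-freedom results with global channel knowledge \cite{ST,MGMK}. The channel estimates and the joint transmission scheme follow \cite{BPS}, with Tomlinson--Harashima precoding \cite{Tom,HM} in place of dirty paper coding.

The converse borrows four ideas. The first is the two-user MIMO interference bound \cite{JF}. The second is the pairing of links, used for dense networks in \cite{Jaf,AJP}, which we carry out by dyadic matching as in \cite{HPPS}. The third is the density-restoring partition from communication complexity \cite{GPW}. The fourth is the energy method for random projections \cite{Kau}, which is related to the collision count in \cite{DJ}. The new step is the reduction of the infinite network, at a constant cost per cell, to separate clusters with perfect channel knowledge and signal-to-noise ratio $(K+B)^{\alpha/2-1}$.

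\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:ach} gives the achievable rates, and Section~\ref{sec:conv} proves a rate bound for all codes. Section~\ref{sec:main} combines the two, and Section~\ref{sec:con} concludes.

\section{System Model, the Capacity and the Coverage Probability}\label{sec:model}

\subsection{System Model}

The BSs form a PPP $\Phi\subset\mathbb{R}^2$, and the unit of length is chosen to make its intensity one. The users form an independent PPP of intensity $\mu$. All nodes have one antenna. The mean gain from BS $k$ to user $j$ is
\[
g_{jk}=S_{jk}\|j-k\|^{-\alpha},\qquad\alpha>2,
\]
where the shadowing variables $S_{jk}$ are iid with any law on an interval $[1,\sigma]$. The locations and the shadowing are called the \emph{geometry}. They are static and known to all nodes.

User $j$ is served by the BS $k(j)$ with the largest $g_{jk}$, whose distance is denoted by $d_j$. BS $k$ serves $N_k$ users. We write $N$ for this number at the typical BS, so that $\E N=\mu$.

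We consider the $\Nb$ BSs in the window $\Lambda=[0,2^\nu)^2$ and the $\Nuu$ users they serve, and we let $\nu\to\infty$ last. A codeword spans $n$ RBs of $T$ symbols each. On RB $b$ the BSs send a matrix $X(b)\in\mathbb{C}^{\Nb\times T}$, and user $j$ receives
\[
Y_j(b)=h_j(b)X(b)+Z_j(b).
\]
The row $h_j(b)$ has entries $h_{jk}(b)\sim\mathcal{CN}(0,g_{jk})$, the noise has $\mathcal{CN}(0,1)$ entries, and all are independent. The collection of all fading coefficients is $h$. The messages $W=(W_j)$ are independent and uniform.

\subsection{Channel Knowledge, Capacity and Coverage}

\begin{definition}[Channel knowledge]
Before transmission, every BS learns $h_{jk}(b)$ for all $b$, all users $j$, and all $k$ among the $K\ge0$ BSs with the largest $g_{jk}$. It also learns a feedback variable $F$. This may be any random variable such that $(h,F)$ is independent of the messages and the noise and
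\[
\MI(F;h)\le nB\Nuu.
\]
Every user knows $h$ and $F$.
\end{definition}

Thus $F$ may contain digital feedback of $B$ nats per user and RB, noisy channel estimates, or common randomness.

\begin{definition}[Capacity and coverage probability]
In an \emph{ICIC code}, the signal of a BS is a function of its channel knowledge and of the messages of its own users. In a \emph{joint transmission (JT) code}, it may depend on all messages. Each BS has average power at most $P$ per symbol. A rate vector $(r_j)$, in nats per symbol, is achievable if it is approached by codes whose error probability vanishes as $n\to\infty$.

The capacities per cell, $C^{\textnormal{ICIC}}$ and $C^{\textnormal{JT}}$, are the upper limits as $\nu\to\infty$ of $\E[\sup\sum_jr_j]/|\Lambda|$. The coverage probability $\Pc(r)$ is the upper limit of $\E[\max\#\{j:r_j\ge r\}]/(\mu|\Lambda|)$, where the maximum is over the rate vectors achievable by ICIC codes.
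\end{definition}

All our lower bounds hold for the lower limits as well. We put
\[
L=\max\{1,K+B\},\qquad\Gamma=L^{\alpha/2-1},\qquad R=\log\min\{P,\Gamma\},
\]
and assume throughout that $P\ge1$ and $T\le L$. Longer RBs are treated in Remark~\ref{rem:T}.

The letter $c$ denotes positive constants that depend only on $\alpha$, $\sigma$ and $\mu$. Entropy and differential entropy are written $\En$ and $\en$. Information quantities always refer to a fixed geometry.

\subsection{Boxes and Matchings}

Let $\ell$ be the power of two with $\sqrt L\le\ell<2\sqrt L$. A \emph{box} is a dyadic square of side $\ell$, and its \emph{users} are those served by its BSs. Let $G_j=\sum_{k\in\Phi}g_{jk}$, and let $G_j^\out$ be the same sum over the BSs outside the box of $k(j)$.

The \emph{index} $\rho$ of a box $Q$ with center $z_Q$ is the least positive integer with three properties: $Q$ has at most $\rho L$ users, they lie within distance $\rho\ell$ of $z_Q$, and their $K$ strongest BSs lie within distance $2\rho\ell$ of $z_Q$.

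\begin{lemma}\label{lem:geo}
We have $\E N^2\le c$ and
\[
\E\sum_j\bigl[\log(1+d_j)+\log(1+G_j)+\log(1+\Gamma G_j^\out)\bigr]\le c|\Lambda|.
\]
Every moment of $\rho$ is bounded uniformly in $K$ and $B$.
\end{lemma}

A \emph{matching} $\cM$ is a set of disjoint user--BS pairs $(j,k)$, each with $k$ in the same box as $k(j)$. We set $\cost(\cM)=\sum_{(j,k)\in\cM}\log^+(1/g_{jk})$ and note that
\begin{equation}\label{eq:cost}
\log^+(1/g_{jk})\le\alpha\log(1+d_j)+\alpha\log(1+\|k(j)-k\|).
\end{equation}

\begin{lemma}\label{lem:match}
Give the BSs iid marks $\theta_k$, uniform on $(0,1)$, and fix Borel sets $A_1,A_2\subset\mathbb{R}$. Let $\cK$ be the set of BSs with $N_k+\theta_k\in A_1$, and let $\cJ$ be the set of users served by BSs with $N_k+\theta_k\in A_2$. There is a matching $\cM\subset\cJ\times\cK$ with
\[
R\,\E|\cM|\ge R\min\{\E|\cJ|,\E|\cK|\}-c|\Lambda|,\qquad\E\cost(\cM)\le c|\Lambda|.
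\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:geo}. Matchings enter the rate bounds through the following fact.

\begin{lemma}\label{lem:det}
Let a square matrix $H$ have independent, centered, circularly symmetric Gaussian entries, with variances $a_j>0$ on the diagonal. Then $\E\log|\det H|^2\ge\sum_j(\log a_j-1)$.
\end{lemma}

\begin{IEEEproof}
Write $\det H=H_{11}u+v$, where $u$ is the complementary minor and $(u,v)$ is independent of $H_{11}$. Averaging over the phase of $H_{11}$ with Jensen's formula gives $\E\log|\det H|^2\ge\E\log|H_{11}|^2+\E\log|u|^2$. The first term is $\log a_1$ minus Euler's constant. Induction completes the proof.
\end{IEEEproof}

\section{Achievable Rates}\label{sec:ach}

The bounds of this section are trivial when $R=0$, so we assume $L=K+B$. We use a separate code on each of the $T$ symbol positions of the RBs.

\subsection{Channel Estimates}

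\begin{lemma}\label{lem:est}
The BSs can be provided with estimates $\hat h_{jk}(b)$ such that all estimates and all errors $h_{jk}(b)-\hat h_{jk}(b)$ are independent circularly symmetric Gaussians, with variances $(g_{jk}-\epsilon_j)^+$ and $\min\{g_{jk},\epsilon_j\}$, respectively. The levels $\epsilon_j$ can be chosen so that
\[
I_j=\sum_{k\in\Phi}\min\{g_{jk},\epsilon_j\},\qquad\zeta_j=4+\log(1+\Gamma I_j)
\]
satisfy $\E\sum_j\zeta_j\le c|\Lambda|$.
\end{lemma}

\begin{IEEEproof}
Let $\epsilon_j$ be the least $\epsilon$ with
\begin{equation}\label{eq:water}
\sum_{k:\,g_{jk}>\epsilon}\bigl(1+\log(g_{jk}/\epsilon)\bigr)\le L/2.
\end{equation}
If $B\ge L/2$, take $F=\hat h$. Its information per RB for user $j$ is $\sum_k\log^+(g_{jk}/\epsilon_j)\le B$. Otherwise $K\ge L/2$, so the links with $g_{jk}>\epsilon_j$ are known exactly, and $\hat h$ can be generated from them with common randomness.

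For the typical user, the sum in \eqref{eq:water} has mean $c\epsilon^{-2/\alpha}$ by Campbell's theorem. Markov's inequality gives $\P(\epsilon_jL^{\alpha/2}>x)\le cx^{-2/\alpha}$. Moreover,
\[
I_j\le\max\{1,\epsilon_jL^{\alpha/2}\}\sum_k\min\{g_{jk},L^{-\alpha/2}\},
\]
and the last sum has mean at most $c/\Gamma$. Hence $\E\log(1+\Gamma I_j)\le c$.
\end{IEEEproof}

Define $\lambda_{jk}=R-\log^+(1/g_{jk})-\zeta_j$. Since $I_j+1/P\le(1+\Gamma I_j)e^{-R}$, we have
\begin{equation}\label{eq:lambda}
\lambda_{jk}\le\log\frac{g_{jk}}{I_j+1/P}-4.
\end{equation}
If $g_{jk}<2\epsilon_j$, then $I_j\ge g_{jk}/2$ and $\lambda_{jk}<0$. In the next two proofs we may therefore drop such users and assume that each intended link has $\E|\hat h_{jk}|^2\ge g_{jk}/2$.

\subsection{ICIC Combined with ICD}

\begin{proposition}\label{prop:icic}
Let $M\ge2$, and select at most $M-1$ users in every cell. ICIC codes achieve the rate $\lambda^+_{j,k(j)}/M$ for all selected users $j$ simultaneously.
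\end{proposition}

\begin{IEEEproof}
Give the selected users of each cell distinct labels $a_j\in\{1,\dots,M-1\}$, and let $\xi=e^{2\pi\sqrt{-1}/M}$. Let $\tau$ multiply $\hat h_{j,k(j)}$ by $\xi^{-a_j}$ for every selected $j$ and leave all other estimates unchanged. This map preserves the law of $\hat h$.

Suppose that $M$ RBs have the estimates $\hat h,\tau\hat h,\dots,\tau^{M-1}\hat h$. On the one with estimate $\tau^m\hat h$, BS $k$ sends $\sum_{j:k(j)=k}\xi^{a_jm}u_j$, where the code symbols $u_j$ are independent $\mathcal{CN}(0,P/M)$. The $M$ transmissions of each BS add up to zero. Thus, when user $j$ adds its $M$ outputs, the estimated interference from the other cells cancels. The other users of its own cell cancel as well, because their labels differ from $a_j$.

What remains is $M\hat h_{j,k(j)}u_j$ plus a disturbance of variance at most $M(PI_j+1)$. Dividing by $M\hat h_{j,k(j)}$ and bounding the entropy of the error by that of a Gaussian shows that the mutual information per group of RBs is at least
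\[
\E\log\frac{|\hat h_{j,k(j)}|^2}{I_j+1/P}\ge\lambda_{j,k(j)},
\]
where we used \eqref{eq:lambda}.

The groups are formed approximately, as in \cite{NGJV}. Discard the RBs in which a nondegenerate estimate has modulus outside $[\varepsilon,1/\varepsilon]$. Quantize the others with a finite polar grid that is invariant under multiplication by $\xi$. Then $\tau$ permutes the quantized states and preserves their probabilities. Split the codeword into $M$ equal segments, numbered from $0$, and group an RB of state $s$ in segment $0$ with an RB of state $\tau^ms$ in each segment $m$. By the law of large numbers, all but $o(n)$ of the retained RBs are grouped. For a fixed network and power, the extra disturbance vanishes as the grid is refined. Random coding, followed by $\varepsilon\to0$, gives the claim.
\end{IEEEproof}

\subsection{Joint Transmission}

\begin{proposition}\label{prop:jt}
For every matching $\cM$, JT codes achieve a sum rate of at least $\sum_{(j,k)\in\cM}\lambda_{jk}$.
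\end{proposition}

\begin{IEEEproof}
Only the matched BSs transmit. Write the matrix of estimates between the matched users and BSs as $AO$, with $A$ lower triangular and $O$ unitary. Let the code symbols $u_j$ be independent and uniform on the centered unit square of $\mathbb{C}$. Reducing modulo the Gaussian integers to this square, put
\[
v_j=u_j-\sum_{i<j}\frac{A_{ji}}{A_{jj}}v_i,
\]
and send $\sqrt P\,O^*v$. Given the estimates, the $v_j$ are iid uniform, so the power constraint holds.

User $j$ divides its output by $\sqrt PA_{jj}$. Modulo the Gaussian integers it obtains $u_j$ plus an error of variance at most $(I_j+1/P)/|A_{jj}|^2$. Since $\en(u_j)=0$, it achieves at least the rate
\[
\E\log\frac{|A_{jj}|^2}{\pi e(I_j+1/P)}.
\]
Sum over $j$, apply Lemma~\ref{lem:det} to $\prod_j|A_{jj}|=|\det(AO)|$, and use \eqref{eq:lambda} with $1+\log(2\pi e)<4$.
\end{IEEEproof}

\section{A Rate Bound for Arbitrary Codes}\label{sec:conv}

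A \emph{cut} is a triple $(\cJ,\cK,\cM)$, where $\cK$ is a set of BSs, $\cJ$ is a set of users none of which is served by $\cK$, and $\cM\subset\cJ\times\cK$ is a matching. Let $\cJ^+$ consist of $\cJ$ and all users served by $\cK$. For JT codes we admit only two cuts, (all users, $\emptyset$, $\emptyset$) and ($\emptyset$, all BSs, $\emptyset$). The goal of this section is to bound the total rate of $\cJ^+$. The geometry is fixed until the last step.

\subsection{A Single Cluster}

Let $\cQ\subset\cZ$ be sets of BSs, let $\cU$ be the set of users served by $\cQ$, and let $H(b)$ be the fading matrix from $\cZ$ to $\cU$. Let $\cV$ be a function of $(W,h,F)$ that determines all $H(b)$ and the channel knowledge of the BSs. Let $U(b)=(X_\cZ(b)-A(b))C(b)$, where the matrices $A(b)$ and $C(b)\in\mathbb{C}^{T\times T}$ are determined by $\cV$. Consider the channel
\[
\tilde Y(b)=H(b)U(b)+\tilde Z(b),
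\]
whose noise has iid $\mathcal{CN}(0,1)$ entries independent of $(W,h,F)$.

\begin{lemma}\label{lem:cluster}
Suppose that $\Gamma_0\ge1$, that $\E\sum_b\|U(b)\|_{\textnormal F}^2\le nT\Gamma_0s$, and that $\En(W_\cJ\mid\tilde Y_\cJ,\cV)\le nT\varepsilon$ for all $\cJ\subset\cU$. Then the restriction $(\cJ,\cK,\cM)$ of any cut to $\cU$ and $\cQ$ satisfies
\begin{align*}
\frac{\En(W_{\cJ^+}\mid W_{\cU\setminus\cJ^+},\cV)}{nT}\le{}&(|\cJ|+|\cK|-|\cM|)\log\Gamma_0+\cost(\cM)+2s+2\varepsilon\\
&+\sum_{j\in\cU}\Bigl[2+2\log(1+G_j)+\log\Bigl(1+\Gamma_0\sum_{k\in\cZ\setminus\cQ}g_{jk}\Bigr)\Bigr].
\end{align*}
\end{lemma}

\begin{IEEEproof}
Put $\psi(\cJ,\cC)=\E\log\det(\Id+\Gamma_0H_{\cJ\cC}H_{\cJ\cC}^*)$. Let $\cV'$ consist of $\cV$ and some messages, and suppose that it determines the rows of $U$ outside $\cC$. We claim that for $\cJ_1\subset\cJ_2$,
\begin{equation}\label{eq:mi}
\MI(W;\tilde Y_{\cJ_2}\mid\tilde Y_{\cJ_1},\cV')\le nT\bigl[\psi(\cJ_2,\cC)-\psi(\cJ_1,\cC)+s+|\cJ_1|\bigr].
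\end{equation}

Subtract the known rows, so that each column of the output is $y=H_{\cJ_2\cC}u+z$. Let $\Sigma=\Id+\Gamma_0H_{\cJ_2\cC}H_{\cJ_2\cC}^*$. Bound the conditional entropy of $y$ given $y_{\cJ_1}$ by the cross entropy with the corresponding conditional law of $\mathcal{CN}(0,\Sigma)$. After dropping a nonpositive quadratic form in $y_{\cJ_1}$, this gives
\[
|\cJ_2\setminus\cJ_1|\log\pi+\psi(\cJ_2,\cC)-\psi(\cJ_1,\cC)+\E[y^*\Sigma^{-1}y].
\]
The last term is at most $\E\|u\|^2/\Gamma_0+|\cJ_2|$. Subtracting the noise entropy and summing over the columns proves \eqref{eq:mi}.

Now let $\cV_1=(W_{\cU\setminus\cJ^+},\cV)$. By the chain rule,
\[
\En(W_{\cJ^+}\mid\cV_1)\le\MI(W;\tilde Y_\cJ\mid\cV_1)+\MI(W;\tilde Y_{\cJ^+}\mid\tilde Y_\cJ,W_\cJ,\cV_1)+2nT\varepsilon.
\]
For an ICIC code, $(W_\cJ,\cV_1)$ determines the signals of all BSs in $\cQ\setminus\cK$. Hence \eqref{eq:mi} applies to the second term with $\cC=\cK\cup(\cZ\setminus\cQ)$. For the two JT cuts, either that term vanishes or $\cC=\cZ$. In all cases, the two informations add up to at most $nT$ times
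\[
\psi(\cJ,\cZ)+\psi(\cJ^+,\cC)-\psi(\cJ,\cC)+2s+|\cJ|.
\]

We use $\det(\Id+\Gamma_0A)\le\Gamma_0^{\operatorname{rank}A}\det(\Id+A)$ and $\det(\Id+A+A')\le\det(\Id+A)\det(\Id+A')$ for $A,A'\succeq0$. With the inequalities of Hadamard and Jensen, they give
\begin{align*}
\psi(\cJ,\cZ)&\le|\cJ|\log\Gamma_0+\sum_{j\in\cU}\log(1+G_j),\\
\psi(\cJ^+,\cC)&\le|\cK|\log\Gamma_0+\sum_{j\in\cU}\Bigl[\log(1+G_j)+\log\Bigl(1+\Gamma_0\sum_{k\in\cZ\setminus\cQ}g_{jk}\Bigr)\Bigr].
\end{align*}
Finally, the Cauchy--Binet expansion of the determinant in $\psi(\cJ,\cC)$ has nonnegative terms. One of them is $\Gamma_0^{|\cM|}$ times the squared modulus of the minor of the matched nodes. Lemma~\ref{lem:det} yields $\psi(\cJ,\cC)\ge|\cM|(\log\Gamma_0-1)-\cost(\cM)$.
\end{IEEEproof}

\subsection{Regular Lists of Messages}

Fix the channel knowledge of the BSs. The code is then a map from message tuples $\omega$ to matrices $x(\omega,b)$. A \emph{list} is a nonempty set of message tuples. A \emph{weight} $w$ is a nonnegative function on the BSs, which we also view as a diagonal matrix.

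\begin{definition}[Volume and regularity]
For a list $\cS$, let $D_b$ be the Hermitian matrix of least determinant such that
\[
D_b\succeq\Id+\bigl(x(\omega,b)-x(\omega',b)\bigr)^*w\bigl(x(\omega,b)-x(\omega',b)\bigr)\quad\text{for all }\omega,\omega'\in\cS.
\]
The \emph{volume} of $\cS$ is $V_w(\cS)=\sum_b\log\det D_b$. The list is \emph{$\beta$-regular for $w$} if every list $\cS'\subset\cS$ satisfies
\[
|\cS'|/|\cS|\le\exp\bigl(\beta[V_w(\cS')-V_w(\cS)]\bigr).
\]
\end{definition}

The matrix $D_b$ exists and is unique, since its inverse maximizes $\log\det$ over a compact convex set. The volume is nonnegative and nondecreasing in both $\cS$ and $w$. Also, $V_{aw}\le V_w+nT\log a$ for $a\ge1$.

\begin{lemma}\label{lem:sub}
For any weights $w$ and $w'$, we have $V_{\max\{w,w'\}}+V_{\min\{w,w'\}}\le V_w+V_{w'}+nT\log2$.
\end{lemma}

\begin{IEEEproof}
Let $D$ and $D'$ be the minimizers for $w$ and $w'$ on one RB. Then $D+D'$ is feasible for the maximum. If $0\prec G\preceq D$ and $G\preceq D'$, then $G^{-1}\succeq(D^{-1}+D'^{-1})/2$. Hence $2(D^{-1}+D'^{-1})^{-1}$ is feasible for the minimum. The product of the two determinants is $2^T\det D\det D'$.
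\end{IEEEproof}

The next lemma applies the greedy partition of \cite{GPW} to the volume.

\begin{lemma}\label{lem:part}
Every list $\cS$ has a partition into $\beta$-regular lists such that the part $\cS'$ containing a uniform element of $\cS$ satisfies
\[
\E\log(|\cS|/|\cS'|)\le1+\beta\,\E[V_w(\cS)-V_w(\cS')].
\]
\end{lemma}

\begin{IEEEproof}
From the set $\mathcal R$ of remaining elements, remove a list $\cS'$ that maximizes $|\cS'|e^{-\beta V_w(\cS')}$, and repeat. Ties are broken in a fixed order. Maximality makes $\cS'$ regular. Comparing $\cS'$ with $\mathcal R$ gives $\log(|\mathcal R|/|\cS'|)\le\beta[V_w(\cS)-V_w(\cS')]$.

Order the elements by their time of removal, and let $m=|\cS|$. The $i$-th element from the end has $|\mathcal R|\ge i$. Thus $\E\log(m/|\mathcal R|)\le m^{-1}\log(m^m/m!)\le1$.
\end{IEEEproof}

A random channel spreads a regular list over nearly all of its volume.

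\begin{lemma}\label{lem:energy}
Let $\cS$ be $\beta$-regular for $w$, and let $p\ge1$ be an integer with $4pT\le\beta$. Let the rows $f(1),\dots,f(n)$ have independent proper complex Gaussian entries, with arbitrary means and variances at least $w(k)$. For $\omega\in\cS$ and a list $\cS'\subset\cS$, put
\[
\mathcal E=\frac1{|\cS'|}\sum_{\omega'\in\cS'}\exp\Bigl(-\frac12\sum_b\bigl\|f(b)\bigl(x(\omega',b)-x(\omega,b)\bigr)\bigr\|^2\Bigr).
\]
Then
\[
\frac1p\log\E[\mathcal E^p]\le11nT-V_w(\cS)+\frac2\beta\log\frac{|\cS|}{|\cS'|}.
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:energy}.
\end{IEEEproof}

\subsection{The Genie}

The \emph{zone} $\cZ_Q$ of a box $Q$ of index $\rho$ is the set of BSs within distance $2\rho\ell$ of $z_Q$. For a user $j$ of $Q$, split its fading into the coefficients $h_j^\nr$ from $\cZ_Q$ and the rest, $h_j^\fr$. Let $\bar F$ consist of $F$ and the near fading of all users. It determines the channel knowledge of the BSs.

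Put $B_j=\MI(h_j^\fr;\bar F)/n$, and let $B_Q$ be the sum of $B_j$ over the users of $Q$. The $h_j^\fr$ are independent of each other and of the near fading. Therefore
\begin{equation}\label{eq:budget}
\sum_jB_j\le\MI(h^\fr;F\mid h^\nr)/n\le L\Nuu.
\end{equation}

Give the box the weight $w_Q(k)=(\rho\ell+\|k-z_Q\|)^{-\alpha}\le1$, and let $w_Q^\circ$ be the same weight set to zero on $\cZ_Q$. Let $\gamma=3^\alpha\sigma$ and $s=(6\rho)^\alpha L$. For every user $j$ of $Q$, the triangle inequality gives
\begin{equation}\label{eq:weights}
w_Q(k)\le g_{jk}\le\gamma w_Q(k)\quad(k\notin\cZ_Q),\qquad1/w_Q(k)\le\Gamma s\quad(k\in\cZ_Q).
\end{equation}
For two boxes of the same index it gives
\begin{equation}\label{eq:harnack}
w_{Q'}\le(1+\|z_Q-z_{Q'}\|/\ell)^\alpha\,w_Q.
\end{equation}

Two boxes are in the same \emph{class} if they have the same index $\rho$ and their grid coordinates agree modulo $5\rho$. The zones within a class are disjoint. Each class gets its own genie. Let $m_0=|\Lambda|/\ell^2$ be the total number of boxes. For a class with $m$ boxes, put
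\[
\beta=4\rho L,\qquad\Upsilon=3+\log(1+\Nb TP),\qquad\Omega=2\Upsilon+(2\alpha+1)\,m\log(1+m_0/m).
\]
Traverse all boxes row by row in alternating directions. Number the boxes of the class $Q_1,\dots,Q_m$ in this order, and denote their weights by $w_i$ and $w_i^\circ$.

\begin{lemma}\label{lem:genie}
There are successively finer partitions of the message tuples, determined by $\bar F$, whose parts $\cS_0\supset\cS_1\supset\dots\supset\cS_m$ containing $W$ have the following properties. For $i\ge1$, the list $\cS_i$ is $\beta$-regular for $w_i^\circ$. With $\Theta_i=V_{w_i}(\cS_{i-1})-V_{w_i^\circ}(\cS_i)$,
\[
\sum_{i=1}^m\E\Theta_i\le nT\Omega,\qquad\En(\cS_m\mid\bar F)\le m+(\beta+1)nT\Omega.
\]
\end{lemma}

\begin{IEEEproof}
The first partition records the integers $t_b=\lceil\log(1+\|X(b)\|_{\textnormal F}^2)\rceil$. By the power constraint, $\sum_b\E t_b\le n(\Upsilon-2)$. A nonnegative integer variable has entropy at most one plus its mean, so $\En(\cS_0\mid\bar F)\le nT\Upsilon$. The matrix $4e^{t_b}\Id$ is feasible for every $w\le1$, so $\E V_w(\cS_0)\le nT\Upsilon$.

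Obtain $\cS_i$ from $\cS_{i-1}$ by Lemma~\ref{lem:part} with the weight $w_i^\circ$. Then $\En(\cS_i\mid\cS_{i-1},\bar F)\le1+\beta\E\Theta_i$. It remains to bound $\sum_i\Theta_i$.

Let $u_i$ be $w_i$ set to zero on the zones of $Q_1,\dots,Q_{i-1}$, and let $u_i^\circ=\min\{u_i,w_i^\circ\}$. The zones are disjoint, so $\max\{u_i,w_i^\circ\}=w_i$. Lemma~\ref{lem:sub} and monotonicity give
\[
V_{w_i}(\cS_i)-V_{w_i^\circ}(\cS_i)\le V_{u_i}(\cS_{i-1})-V_{u_i^\circ}(\cS_i)+nT\log2.
\]
With $\Psi_i=V_{w_i}(\cS_{i-1})+V_{u_i}(\cS_{i-1})$, this becomes
\[
\Theta_i\le\Psi_i-\bigl[V_{w_i}(\cS_i)+V_{u_i^\circ}(\cS_i)\bigr]+nT\log2.
\]

Let $a_i$ be the factor in \eqref{eq:harnack} for $Q_i$ and $Q_{i+1}$. Then $w_{i+1}\le a_iw_i$ and $u_{i+1}\le a_iu_i^\circ$. Hence the bracket is at least $\Psi_{i+1}-2nT\log a_i$ for $i<m$, and it is nonnegative for $i=m$. The sum telescopes:
\[
\sum_i\Theta_i\le\Psi_1+nT\Bigl(m\log2+2\sum_{i<m}\log a_i\Bigr).
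\]
The traversal has length at most $m_0\ell$, so concavity gives $\sum_{i<m}\log a_i\le\alpha m\log(1+m_0/m)$. Since $\E\Psi_1\le2nT\Upsilon$, the claim follows.
\end{IEEEproof}

The power $P$ appears only in $\Upsilon$. It is thus paid for once per class, rather than once per box.

\subsection{Replacing Distant Interference by Noise}

Fix a box $Q=Q_i$, and write $\cS=\cS_i$, $w=w_i$ and $w^\circ=w_i^\circ$. Let $\omega_0$ be the first element of $\cS$, and let $D_b$ be the matrices that define $V_w(\cS)$. Put
\[
U(b)=\bigl(X(b)-x(\omega_0,b)\bigr)D_b^{-1/2}.
\]
Then $U(b)^*wU(b)\preceq\Id$. Split the rows of $U$ into $U^\nr$ and $U^\fr$ according to the zone. By \eqref{eq:weights}, each column of $U^\nr(b)$ has squared norm at most $\Gamma s$. For the users of $Q$, define
\begin{equation}\label{eq:aux}
\tilde Y_j(b)=h_j^\nr(b)U^\nr(b)+\tilde Z_j(b)
\end{equation}
with fresh unit noise. This channel has no distant interferers, and its input power is bounded independently of $P$. The next lemma shows that the messages are almost decodable from it.

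\begin{lemma}\label{lem:aux}
For a sequence of codes with vanishing error probability and every set $\cJ$ of users of $Q$,
\[
\En(W_\cJ\mid\tilde Y_\cJ,\cS,\bar F)\le2\rho L\,\E\Theta_i+nT\Bigl[c\rho L+\frac{cB_Q}L+\sum_j\log(1+G_j)\Bigr]+o(n),
\]
where the sum is over the users of $Q$.
\end{lemma}

\begin{IEEEproof}
Rounding always means rounding to a nearest Gaussian integer.

\emph{Step 1: the near signal.} Let $q_j$ collect the rounded entries of $h_j^\nr(b)U^\nr(b)$ for all $b$. The difference between $q_j$ and the rounded $\tilde Y_j$ has entries of bounded second moment. Given $\bar F$, an entry of $q_j$ takes at most $c(1+\Gamma s\|h_j^\nr(b)\|^2)$ values. Hence
\begin{equation}\label{eq:qj}
\En(q_j\mid\tilde Y_j)\le cnT,\qquad\En(q_j\mid\bar F)\le nT\bigl[c+\log(\Gamma s)+\log(1+G_j)\bigr].
\end{equation}

\emph{Step 2: the far signal.} Feedback may allow distant BSs to beamform toward $Q$, and we remove those directions. A law with second moment matrix $\Sigma$, whose eigenvalues are $\lambda_l$, has relative entropy with respect to $\mathcal{CN}(0,\Id)$ at least
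\[
\sum_l(\lambda_l-1-\log\lambda_l)\ge\tfrac12\tr(\Sigma-2\Id)^+.
\]
Apply this to the law given $\bar F$ of $h_j^\fr(b)$, with its entries divided by $\sqrt{g_{jk}}$. The expected relative entropies add up over $b$ to at most $nB_j$. Let $f_j(b)=h_j^\fr(b)w^{-1/2}$. By \eqref{eq:weights}, there are matrices $A_b\succeq0$, determined by $\bar F$, with
\begin{equation}\label{eq:excess}
\sum_j\E[f_j(b)^*f_j(b)\mid\bar F]\preceq2\gamma\rho L\,\Id+A_b,\qquad\sum_b\E\tr A_b\le2\gamma nB_Q.
\end{equation}

Let $a_1,\dots,a_r$ be the eigenvalues of $A_b$ that exceed $L$, with orthonormal eigenvectors $v_l$. Thus $r\le\tr A_b/L$. Each column $u$ of $w^{1/2}U^\fr(b)$ has $\|u\|\le1$. Let $z_l$ be the rounded value of $\sqrt{a_l}\,v_l^*u$, and let $q_0$ collect the $z_l$ for all columns and RBs.

By the Cauchy--Schwarz inequality, $\sum_l|z_l|\le\sqrt{\tr A_b}+r$. There are at most $e^{t+cr}$ vectors of $r$ Gaussian integers with $\sum_l|z_l|\le t$. Since $\sqrt{\tr A_b}\le L+\tr A_b/L$, we obtain
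\begin{equation}\label{eq:q0}
\En(q_0\mid\bar F)\le cnT(L+B_Q/L).
\end{equation}

The remainder $u'=u-\sum_lz_lv_l/\sqrt{a_l}$ satisfies $\|u'\|\le1$ and $u'^*A_bu'\le r+L$. Let $\chi_j$ be the average of $\E|f_j(b)u'|^2$ over the $nT$ columns. The vector $u'$ is a function of $(W,\bar F)$, and $W$ is independent of $(h,F)$. So \eqref{eq:excess} gives
\begin{equation}\label{eq:chi}
\sum_j\chi_j\le c(\rho L+B_Q/L).
\end{equation}

\emph{Step 3: an upper bound on the output entropy.} Let $\cV_j=(q_j,q_0,\cS,h,F)$. Subtract $h_j(b)x(\omega_0,b)$ from $Y_j(b)$, multiply by $D_b^{-1/2}$, and subtract the parts described by $q_j$ and $q_0$. Each remaining entry is the sum of a rounding error, a term $f_j(b)u'$, and noise of variance at most one. Their average power is at most $3(\chi_j+2)$. Accounting for the Jacobian,
\begin{equation}\label{eq:up}
\en(Y_j\mid\cV_j)\le\E V_w(\cS)+nT(c+\chi_j).
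\end{equation}

\emph{Step 4: a lower bound on the output entropy.} Let $\cS'$ consist of the tuples in $\cS$ that give the same $(W_j,q_j,q_0)$ as $W$. It is determined by $(W,\bar F)$. Given $(W_j,\cV_j)$, the tuple $W$ is uniform on $\cS'$, so $Y_j$ is a mixture of Gaussians. Since $\|z-v\|^2\ge\frac12\|v\|^2-\|z\|^2$, its conditional density at the actual output is at most
\[
\pi^{-nT}\exp\Bigl(\sum_b\|Z_j(b)\|^2\Bigr)\,\mathcal E,
\]
with $\mathcal E$ as in Lemma~\ref{lem:energy} for $f=h_j$ and $\omega=W$.

Let $p=\lfloor L/T\rfloor$, so that $p\ge L/(2T)$ and $4pT\le\beta$. Let $\E_0$ average over $h_j^\fr$ with its unconditional law, keeping $(W,\bar F)$ fixed. The Donsker--Varadhan inequality gives
\[
p\,\E\log\mathcal E\le nB_j+\E\log\E_0[\mathcal E^p].
\]
By \eqref{eq:weights}, Lemma~\ref{lem:energy} applies under $\E_0$ with the weight $w^\circ$. Also, $\E\log(|\cS|/|\cS'|)=\En(W_j,q_j,q_0\mid\cS,\bar F)$. Therefore
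\begin{equation}\label{eq:low}
\en(Y_j\mid W_j,\cV_j)\ge\E V_{w^\circ}(\cS)-\frac2\beta\En(W_j,q_j,q_0\mid\cS,\bar F)-nT\Bigl(c+\frac{2B_j}L\Bigr).
\end{equation}

\emph{Step 5: decoding.} Let $e_j=\En(W_j\mid q_j,q_0,\cS,\bar F)$. It equals $\En(W_j\mid\cV_j)$, because $W$ and $h$ are independent given $\bar F$. We have $V_w(\cS)-V_{w^\circ}(\cS)\le\Theta_i$. Fano's inequality with \eqref{eq:up} and \eqref{eq:low} thus gives
\[
e_j\le\E\Theta_i+nT\Bigl(c+\chi_j+\frac{2B_j}L\Bigr)+\frac{e_j+\En(q_j\mid\bar F)+\En(q_0\mid\bar F)}{2\rho L}+o(n).
\]
The coefficient of $e_j$ on the right is at most $1/2$, so this term can be removed at the price of doubling the others. Finally,
\[
\En(W_\cJ\mid\tilde Y_\cJ,\cS,\bar F)\le\En(q_0\mid\bar F)+\sum_j\bigl[\En(q_j\mid\tilde Y_j)+e_j\bigr].
\]
The box has at most $\rho L$ users, and $\log(\Gamma s)\le c\rho L$. Inserting \eqref{eq:qj}, \eqref{eq:q0} and \eqref{eq:chi} completes the proof.
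\end{IEEEproof}

\subsection{The General Rate Bound}

\begin{proposition}\label{prop:cut}
There is a function $\Xi$ of the geometry, with $\limsup_{\nu\to\infty}\E\Xi/|\Lambda|\le c$, such that every achievable rate vector and every cut satisfy
\[
\sum_{j\in\cJ^+}r_j\le(|\cJ|+|\cK|-|\cM|)R+\cost(\cM)+\Xi.
\]
\end{proposition}

\begin{IEEEproof}
If $P\le\Gamma$, apply Lemma~\ref{lem:cluster} to the whole network, with $\cV=(h,F)$, $U=X$, $\tilde Y=Y$, $\Gamma_0=P$ and $s=\Nb$. Fano's inequality gives $\varepsilon=o(1)$, and Lemma~\ref{lem:geo} bounds the remaining terms.

Now let $P>\Gamma$. Fix a class. Let $\cU_i$ be the set of users of $Q_i$, and let $\cJ_i^+=\cJ^+\cap\cU_i$. The messages are independent of each other and of $\bar F$, and $(\cS_m,\bar F)$ determines every $\cS_i$. Hence
\[
\sum_i\En(W_{\cJ_i^+})\le\En(\cS_m\mid\bar F)+\sum_i\En(W_{\cJ_i^+}\mid W_{\cU_i\setminus\cJ_i^+},\cS_i,\bar F).
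\]
Apply Lemma~\ref{lem:cluster} to each box, with the channel \eqref{eq:aux}, $\cV=(\cS_i,\bar F)$, $\Gamma_0=\Gamma$, and $\varepsilon$ from Lemma~\ref{lem:aux}. Use Lemma~\ref{lem:genie}, sum over the classes, use \eqref{eq:budget}, and let $n\to\infty$. Every matched pair lies in one box, so we obtain the stated inequality with
\[
\Xi=c\sum_j\bigl[1+\log(1+G_j)+\log(1+\Gamma G_j^\out)\bigr]+cL\sum_Q\rho^\alpha+cL\sum_{\text{classes}}\rho\,\Omega.
\]

We now average over the geometry. By Lemma~\ref{lem:geo} and $Lm_0\le|\Lambda|$, the first two terms have mean at most $c|\Lambda|$. Let $p_\rho$ be the probability that a box has index $\rho$. There are $25\rho^2$ possible classes of this index. By concavity and $\log(1+x)\le\sqrt x$, the sum of $m\log(1+m_0/m)$ over them has mean at most
\[
m_0p_\rho\log(1+25\rho^2/p_\rho)\le5m_0\rho\sqrt{p_\rho}.
\]
The moment bounds give $\sum_\rho\rho^2\sqrt{p_\rho}\le c$, so this part of $\Xi$ also has mean at most $c|\Lambda|$.

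The terms with $\Upsilon$ add up to at most $cL\rho_{\max}^4\Upsilon$, where $\rho_{\max}$ is the largest index in $\Lambda$. Their mean is at most
\[
cL\bigl(m_0\,\E\rho^8\;\E\Upsilon^2\bigr)^{1/2},
\]
which is $o(|\Lambda|)$ for every fixed $P$.
\end{IEEEproof}

\section{Capacity and Coverage}\label{sec:main}

\subsection{The Capacity of ICIC}

\begin{theorem}[ICIC capacity]\label{thm:icic}
Let $\eta=\max_{M\ge2}\E[\min\{N,M-1\}]/M$, with the maximum over integers. For all $K,B\ge0$, $P\ge1$ and $T\le L$,
\[
\bigl|C^{\textnormal{ICIC}}-\eta\log\min\{P,L^{\alpha/2-1}\}\bigr|\le c.
\]
\end{theorem}

\begin{IEEEproof}
For the lower bound, take the maximizing $M$ and select $\min\{N_k,M-1\}$ users in cell $k$. Proposition~\ref{prop:icic}, \eqref{eq:cost} and Lemmas~\ref{lem:geo} and~\ref{lem:est} give a mean sum rate of at least $(\eta R-c)|\Lambda|$.

For the upper bound, use the marks of Lemma~\ref{lem:match}. The functions
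\[
a(t)=\P(N+\theta>t),\qquad b(t)=\E[N\,\mathsf 1\{N+\theta\le t\}]
\]
are continuous. We have $a(1)>0=b(1)$, while $a(t)\to0$ and $b(t)\to\mu$ as $t\to\infty$. Choose $t\ge1$ with $a(t)=b(t)=a$.

Let $\cK$ be the set of BSs with $N_k+\theta_k>t$, and let $\cJ$ be the set of users of all other BSs. Then $\cJ^+$ contains every user, and $\E|\cJ|=\E|\cK|=a|\Lambda|$. With the matching of Lemma~\ref{lem:match}, Proposition~\ref{prop:cut} gives $C^{\textnormal{ICIC}}\le aR+c$.

Let $M=\lfloor t\rfloor+1$. The BSs in $\cK$ have at least $M-1$ users, and the others have at most $M-1$. Hence $\E[\min\{N,M-1\}]=(M-1)a(t)+b(t)=Ma$, so $a\le\eta$.
\end{IEEEproof}

For large $R$, the best diversity order $M$ therefore depends only on the law of the cell load, whereas $K$ and $B$ set the rate per stream. As an illustration, take no shadowing and $\mu=10$, as in the simulations of \cite{ZH}. Approximating the cell area by the customary gamma law of shape $3.5$ gives $M=6$ and $\eta\approx0.76$.

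\begin{remark}
Muting and selection combining, as analyzed in \cite{ZH}, need only the geometry at the BSs. With Gaussian codebooks, their throughput $\log(1+\theta)\P(\text{covered})/M$ at SIR threshold $\theta$ is achievable with $T=1$ and no fading knowledge. Theorem~\ref{thm:icic} with $L=1$ bounds their throughput per cell by a constant. This holds for every number of muted BSs, every $M$ and $\theta$, and every scheduler or power control based on the geometry.
\end{remark}

\subsection{The Best Possible Coverage Probability}

\begin{theorem}[Coverage]\label{thm:cov}
Let $\pi_M=\E[\min\{N,M-1\}]/\mu$. For every integer $M\ge2$ and every $t>0$,
\[
\Pc\Bigl(\frac{R-t}M\Bigr)\ge\pi_M-\frac ct,\qquad\Pc\Bigl(\frac{R+t}M\Bigr)\le\pi_{M-1}+\frac c{\sqrt t}.
\]
In particular, as $R\to\infty$, $\Pc(xR)\to\pi_M$ for $1/(M+1)<x<1/M$, and $\Pc(xR)\to0$ for $x>1/2$.
\end{theorem}

\begin{IEEEproof}
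The first bound follows from Proposition~\ref{prop:icic} and Markov's inequality, since $\E\sum_j(R-\lambda_{j,k(j)})\le c|\Lambda|$.

For the second, fix an achievable rate vector. Call a user covered if its rate is at least $(R+t)/M$, and call a BS heavy if it has at least $M-1$ covered users. Pair up as many heavy BSs as possible within each unit square. Continue with the unpaired ones within the dyadic squares of side $2,4,\dots,\ell$. A square of side $2^i$, $i\ge1$, creates at most two pairs, and at most one heavy BS per box is left over. Say there are $n_1$ pairs and $n_2$ leftovers.

From each pair, put one BS in $\cK$, put one covered user of the other BS in $\cJ$, and match the two. Put the leftovers in $\cK$ as well. By \eqref{eq:cost},
\[
\cost(\cM)\le\alpha\sum_j\log(1+d_j)+c\Nb+c|\Lambda|.
\]
Each pair contributes at least $R+t$ to the rate of $\cJ^+$, and each leftover contributes at least $t/2$. Since $|\cJ|+|\cK|-|\cM|=n_1+n_2$, Proposition~\ref{prop:cut} gives
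\[
\frac t2(2n_1+n_2)\le n_2R+\cost(\cM)+\Xi.
\]
Here $n_2R\le|\Lambda|R/L\le c|\Lambda|$. So the mean number of heavy BSs per unit area is asymptotically at most $c/t$.

The number of covered users is at most $\sum_k\min\{N_k,M-2\}+\sum_{k\text{ heavy}}N_k$. The Cauchy--Schwarz inequality and $\E N^2\le c$ finish the proof.
\end{IEEEproof}

In the terms of \cite{ZH}, a user with SIR threshold $\theta$ on $M$ RBs asks for the rate $\log(1+\theta)/M$. At high power and for large $K$, with $B=0$, the best coverage probability drops from $\pi_M$ to $\pi_{M-1}$ as $\theta$ passes $K^{\alpha/2-1}$. The width of this transition in dB stays bounded as $K$ grows.

\subsection{ICIC versus Joint Transmission}

\begin{theorem}[JT capacity]\label{thm:jt}
For all $K,B\ge0$, $P\ge1$ and $T\le L$,
\[
\bigl|C^{\textnormal{JT}}-\min\{1,\mu\}\log\min\{P,L^{\alpha/2-1}\}\bigr|\le c.
\]
\end{theorem}

\begin{IEEEproof}
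The two JT cuts in Proposition~\ref{prop:cut} give the upper bounds $\mu R+c$ and $R+c$. For the lower bound, apply Lemma~\ref{lem:match} to all users and all BSs, and use Proposition~\ref{prop:jt} with Lemma~\ref{lem:est}.
\end{IEEEproof}

For large $R$, unlimited data sharing thus multiplies the capacity by $\min\{1,\mu\}/\eta$. This factor is about $1.3$ in the example above. Taking $K=0$ and $B=fT$ gives the following.

\begin{corollary}[Feedback]
If the BSs learn the fading only through feedback of $f\ge1$ nats per user and symbol, then
\[
C^{\textnormal{JT}}=\min\{1,\mu\}\min\bigl\{\log P,\;(\alpha/2-1)\log(fT)\bigr\}+O(1),
\]
uniformly in $f$, $T$ and $P\ge1$.
\end{corollary}

For $\mu\le1$, the best mean rate per user is $(\alpha/2-1)\log f+O(1)$ at high power and fixed $T$. It is $(\alpha/2-1)\log\log P+O(1)$ when $f$ is proportional to $\log P$. These are the two scalings shown to be achievable in \cite[Theorem~2]{BPS}. Both are therefore optimal for Poisson deployments, over all feedback schemes and all codes.

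\begin{remark}\label{rem:T}
The lower bounds hold for every $T$. If $T>L$, we may give the BSs more feedback so that $L$ becomes $T$. Theorems~\ref{thm:icic} and~\ref{thm:jt} then hold with the gap $c+(\alpha/2-1)\log(T/L)$. In particular, both capacities are bounded in $P$ for every $K$, $B$ and $T$.
\end{remark}

\section{Conclusions}\label{sec:con}

We have determined the capacity of a coordinated Poisson downlink to within a constant per cell, with and without data sharing. The channel knowledge of the BSs fixes an effective signal-to-noise ratio of order $(K+B)^{\alpha/2-1}$, and no code can improve on it even when the receivers know every channel. The law of the cell load fixes how many streams can use it. Without data sharing, the optimum is reached by using ICD to cancel interference instead of muting.

The constants in the converse are large, and we have not tried to reduce them. The proof uses bounded shadowing in \eqref{eq:weights}, so it covers truncated but not untruncated lognormal laws. It also remains open whether the gap is uniform for $T\gg K+B$, and how much of the ICIC capacity survives a limit on the delay of ergodic alignment.

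\appendices

\section{Proofs of Lemmas~\ref{lem:geo} and~\ref{lem:match}}\label{app:geo}

If a user is served from distance $d$, then no BS lies within distance $d/\sigma$ of it. Also, the model is invariant under shifts of the box grid. By mass transport, the mean of a sum over the users \emph{served} by a box equals the mean of the same sum over the users \emph{located} in it.

\begin{IEEEproof}[Proof (of Lemma~\ref{lem:geo})]
For a user at a given location, $\P(d_j>d)\le e^{-\pi d^2/\sigma^2}$. The term $\log(1+G_j)$ is at most the sum of $\log(1+g_{jk})$ over all BSs, which has finite mean by Campbell's theorem.

Suppose the user is at distance $t$ from the lines of the box grid. If its serving BS is in the box where it is located, all BSs counted in $G_j^\out$ are at distance at least $t$. Otherwise $d_j\ge t$, and all BSs are at distance at least $t/\sigma$. Hence $\E G_j^\out\le ct^{2-\alpha}$, and
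\[
\E\log(1+\Gamma G_j^\out)\le\log\bigl(1+c(\ell/t)^{\alpha-2}\bigr).
\]
The average of the right side over a box does not depend on $\ell$.

A user at $u$ can be served from the unit square with center $z$ only if no BS lies within $(\|u-z\|-1)/\sigma$ of $u$. By Minkowski's inequality, the area of the set of such $u$ has finite moments of all orders. Given $\Phi$, the number of users in this set is Poisson. So the number of users served by a unit square has finite moments of all orders. This gives $\E N^2\le c$. It also bounds all moments of the number of users of a box divided by $L$.

For $x\ge2$, the mean number of users of $Q$ farther than $x\ell$ from $z_Q$ is at most
\[
\mu\int_{\|u\|>x\ell}e^{-\pi(\|u\|-\ell)^2/\sigma^2}\,du\le ce^{-x^2/c}.
\]
If $K\ge1$, let $D$ be the distance from $z_Q$ to its $K$-th nearest BS. Since $K\le\ell^2$, a Poisson tail bound gives $\P(D>x\ell)\le ce^{-x^2/c}$. The $K$ strongest BSs of a user $j$ lie within distance $\sigma(\|j-z_Q\|+D)$ of $j$. These estimates control the three conditions that define $\rho$.
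\end{IEEEproof}

\begin{IEEEproof}[Proof (of Lemma~\ref{lem:match})]
Place every user at its serving BS. For a unit square $z$, let $\phi_z$ be the number of elements of $\cJ$ in it; the same argument applies to $\cK$. We have $\E\phi_z^2\le c$. We first show that, over a square of integer side $r$,
\begin{equation}\label{eq:conc}
\E\Bigl|\sum_z(\phi_z-\E\phi_z)\Bigr|\le cr^{3/2}.
\end{equation}

For $t\ge4$, let $\phi_z'$ be the value of $\phi_z$ after deleting all nodes farther than $t$ from the center of $z$. If $\phi_z\ne\phi_z'$, some user is served by a BS of $z$ in exactly one of the two networks. Let $x$ be its distance from the center. There are three cases.
\begin{itemize}
\item If $x>t$, it is served from distance at least $x-1$ in the full network.
\item If $x\le t/2$, it is served from distance at least $t/2$ in the full network.
\item If $t/2<x\le t$, it is served from distance at least $t/2-1$ in the reduced network.
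\end{itemize}
In each case, a region determined by its location, of area at least $\max\{x,t\}^2/c$, contains no BS. Integrating over the location gives $\P(\phi_z\ne\phi_z')\le ce^{-t^2/c}$. Since $\E\phi_z'^2\le ct^4$, it follows that $\E|\phi_z-\phi_z'|\le c/t$.

Let $\bar\phi_z$ be the conditional mean of $\phi_z$ given the reduced network and its marks. Then $\E|\phi_z-\bar\phi_z|\le c/t$ and $\E\bar\phi_z^2\le c$. These variables are independent for squares whose centers are more than $2t$ apart. The left side of \eqref{eq:conc} is therefore at most $cr^2/t+crt$, and $t=4\sqrt r$ proves the bound.

Now match as many pairs as possible within each unit square. Continue with the unmatched elements within the dyadic squares of side $2,4,\dots,\ell$. After the stage with side $2^i$, the number of pairs in such a square is the smaller of its two counts. Let $a=\min\{\E|\cJ|,\E|\cK|\}/|\Lambda|$. By \eqref{eq:conc}, the mean number of pairs per unit area then lies between $a-c2^{-i/2}$ and $a$.

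The first claim follows because $R\ell^{-1/2}\le c$. Moreover, stage $i$ creates on average at most $c2^{-i/2}$ pairs per unit area, and they have $\|k(j)-k\|\le2^{i+1}$. The second claim follows from \eqref{eq:cost} and Lemma~\ref{lem:geo}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:energy}}\label{app:energy}

Write $V=V_w(\cS)$ and $\Delta_b(\omega')=w^{1/2}(x(\omega',b)-x(\omega,b))$. We begin with a deterministic estimate.

\begin{lemma}\label{lem:cover}
Let $\Pi_b$ be orthogonal projections whose kernels have dimension at most $q$, where $T+q\le\beta/4$. Put
\[
G_b(\omega')=\Id+\Delta_b(\omega')^*\Pi_b\Delta_b(\omega'),\qquad\varrho(\omega')=e^V\Big/\prod_b\det G_b(\omega').
\]
Then the average of $\varrho^{\beta/2}$ over $\cS$ is at most $e^{5\beta nT}$.
\end{lemma}

\begin{IEEEproof}
Fix $b$ and drop it from the notation. For an integer $i\ge0$, let $\mathcal G_i$ be the set of matrices $0\prec G\preceq D$ with $e^{-i-1}<\det G/\det D\le e^{-i}$. Every $G(\omega')$ lies in some $\mathcal G_i$.

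In the $T^2$-dimensional real space of Hermitian matrices, the order interval $[0,G]$ has Lebesgue measure proportional to $(\det G)^T$. Choose a maximal family of matrices $G_0\in\mathcal G_i$ whose intervals $[\frac23G_0,\frac43G_0]$ are disjoint. These intervals lie in $[0,\frac43D]$, so the family has at most $2^{T^2}e^{(i+1)T}$ members. By maximality, every $G\in\mathcal G_i$ satisfies $G\preceq2G_0$ for some member.

Let $q'\le q$ be the dimension of the kernel of $\Pi$. Among the matrices with $T$ columns in this kernel, the set $\mathcal B(G)=\{A:A^*A\preceq G\}$ is a norm ball of real dimension $2q'T$, with measure proportional to $(\det G)^{q'}$. We have $(\Id-\Pi)\Delta(\omega')\in\mathcal B(D)$ and $\mathcal B(G_0)\subset\mathcal B(D)$. The usual packing argument covers $\mathcal B(D)$ by at most $9^{qT}e^{(i+1)q}$ translates of $\mathcal B(G_0)$.

Label each $\omega'$ by its $i$, a suitable $G_0$ and a suitable translate. The number of labels with a given $i$ is at most
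\[
9^{T(T+q)}e^{(i+1)(T+q)}\le9^{\beta T/4}e^{(i+1)\beta/4}.
\]
If $\omega'$ and $\omega''$ have the same label, then $A=\Delta(\omega')-\Delta(\omega'')$ satisfies
\[
\Id+A^*A\preceq2G(\omega')+2G(\omega'')+4G_0\preceq12G_0.
\]

Now group the tuples by their labels on all $n$ RBs. A group with the levels $(i_b)$ has volume at most $V+\sum_b(T\log12-i_b)$. By regularity, it holds at most the fraction $\prod_b12^{\beta T}e^{-\beta i_b}$ of $\cS$. On this group, $\varrho\le\prod_be^{i_b+1}$. The average of $\varrho^{\beta/2}$ is thus at most
\[
\Bigl(9^{\beta T/4}\,12^{\beta T}e^{3\beta/4}\sum_{i\ge0}e^{-\beta i/4}\Bigr)^n\le(12\sqrt3\,e)^{\beta nT}\le e^{5\beta nT},
\]
where we used $\beta\ge4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (of Lemma~\ref{lem:energy})]
By Jensen's inequality, Lemma~\ref{lem:cover} implies
\begin{equation}\label{eq:avg}
\frac1{|\cS'|}\sum_{\omega'\in\cS'}\prod_b\frac1{\det G_b(\omega')}\le e^{10nT-V}\Bigl(\frac{|\cS|}{|\cS'|}\Bigr)^{2/\beta}.
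\end{equation}

Expand $\mathcal E^p$ as an average over $\omega_1,\dots,\omega_p\in\cS'$. The expectation over $f$ factors over the RBs. Fix one RB, write $\Delta_l=\Delta_b(\omega_l)$, and let $A=[\Delta_1,\dots,\Delta_p]$. The factor for this RB is $\E\exp(-\|y\|^2/2)$, where $y\in\mathbb{C}^{pT}$ is a proper Gaussian vector with covariance at least $A^*A$. A nonzero mean only decreases it, so it is at most
\[
\det(\Id+\tfrac12A^*A)^{-1}\le2^{pT}\det(\Id+A^*A)^{-1}.
\]

Let $\Pi_l$ project onto the orthogonal complement of the columns of $\Delta_1,\dots,\Delta_{l-1}$. Taking Schur complements,
\[
\det(\Id+A^*A)=\prod_{l=1}^p\det\Bigl(\Id+\Delta_l^*\Bigl(\Id+\sum_{i<l}\Delta_i\Delta_i^*\Bigr)^{-1}\Delta_l\Bigr)\ge\prod_{l=1}^p\det(\Id+\Delta_l^*\Pi_l\Delta_l).
\]
The projection $\Pi_l$ depends only on $\omega_1,\dots,\omega_{l-1}$. Its kernel has dimension at most $q=(p-1)T$, and $T+q\le\beta/4$. We can therefore apply \eqref{eq:avg} to $\omega_p,\omega_{p-1},\dots,\omega_1$ in turn. This gives
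\[
\E[\mathcal E^p]\le\Bigl[2^{nT}e^{10nT-V}\bigl(|\cS|/|\cS'|\bigr)^{2/\beta}\Bigr]^p,
\]
which proves the lemma.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{ABG} J. G. Andrews, F. Baccelli, and R. K. Ganti, ``A tractable approach to coverage and rate in cellular networks,'' \emph{IEEE Trans. Commun.}, vol. 59, no. 11, 2011.

\bibitem{ZH} X. Zhang and M. Haenggi, ``A stochastic geometry analysis of inter-cell interference coordination and intra-cell diversity,'' \emph{IEEE Trans. Wireless Commun.}, vol. 13, no. 12, 2014.

\bibitem{HA} K. Huang and J. G. Andrews, ``An analytical framework for multicell cooperation via stochastic geometry and large deviations,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 4, 2013.

\bibitem{AH} S. Akoum and R. W. Heath Jr., ``Interference coordination: Random clustering and adaptive limited feedback,'' arXiv:1210.6095.

\bibitem{LHA} A. Lozano, R. W. Heath Jr., and J. G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 9, 2013.

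\bibitem{VK} G. Villacr\'es and T. Koch, ``Wireless networks of bounded capacity,'' arXiv:1507.00131.

\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.

\bibitem{BPS} I. Bergel, Y. Perets, and S. Shamai, ``Uplink downlink rate balancing in cooperating cellular networks,'' arXiv:1505.07206.

\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 10, 2012.

\bibitem{ST} C. Suh and D. Tse, ``Interference alignment for cellular networks,'' in \emph{Proc. Allerton Conf.}, 2008.

\bibitem{MGMK} A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' arXiv:0908.2282.

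\bibitem{Tom} M. Tomlinson, ``New automatic equaliser employing modulo arithmetic,'' \emph{Electron. Lett.}, vol. 7, 1971.

\bibitem{HM} H. Harashima and H. Miyakawa, ``Matched-transmission technique for channels with intersymbol interference,'' \emph{IEEE Trans. Commun.}, vol. 20, 1972.

\bibitem{JF} S. A. Jafar and M. J. Fakhereddin, ``Degrees of freedom for the MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 7, 2007.

\bibitem{Jaf} S. A. Jafar, ``The ergodic capacity of phase-fading interference networks,'' arXiv:0902.0838.

\bibitem{AJP} M. Aldridge, O. Johnson, and R. Piechocki, ``Asymptotic sum-capacity of random Gaussian interference networks using interference alignment,'' arXiv:1002.0235.

\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres, and O. Schramm, ``Poisson matching,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 45, no. 1, 2009.

\bibitem{GPW} M. G\"o\"os, T. Pitassi, and T. Watson, ``Query-to-communication lifting for BPP,'' in \emph{Proc. IEEE FOCS}, 2017, arXiv:1703.07666.

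\bibitem{Kau} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.

\end{thebibliography}

\end{document}
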